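# A short proof of the automatic debiased machine learning theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernozhukov, Newey and Singh proved that a cross-fitted estimator of a regression functional, debiased by a Lasso estimate of the Riesz representer, is root-$n$ consistent and asymptotically normal. We give a short, self-contained proof. Comparing the Lasso with an $\ell_0$-penalized population approximation reduces approximate sparsity to exact sparsity in two lines. A single first-moment bound then gives both asymptotic normality and consistency of the variance estimator. The latter holds without the extra summability assumption of the original theorem and without trimming.

## 1. The theorem

The main result of Chernozhukov, Newey and Singh [1], henceforth CNS, is their Theorem 3. We use the numbering of the version dated October 7, 2021.

**Notation.** For a function $f$ of one observation, let $\|f\|=(E f(W)^2)^{1/2}$. If $f$ depends on the data, then $Ef$ and $\|f\|$ integrate over an independent observation $W$ only. For vectors, $|\cdot|_q$ is the $\ell_q$ norm and $|\cdot|_0$ counts nonzero entries. For matrices, $|\cdot|_\infty$ is the largest absolute entry. "With probability approaching one" is abbreviated w.p.a.1.

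**Model.** Let $W_1,\dots,W_n$ be i.i.d. copies of $W$, which contains regressors $X$ and an outcome $Y$ with $EY^2<\infty$. Let $\bar\gamma$ be the projection of $Y$ on a closed linear space $\Gamma\subset L^2(X)$. Let $m(w,\gamma)$ be linear in $\gamma$, with Riesz representer $\bar\alpha\in\Gamma$. Thus, for all $f\in\Gamma$,

$$
E[f(X)\{Y-\bar\gamma(X)\}]=0,\qquad E\,m(W,f)=E[\bar\alpha(X)f(X)].\tag{1}
$$

Define

$$
\phi(W)=m(W,\bar\gamma)+\bar\alpha(X)\{Y-\bar\gamma(X)\},\qquad \bar\theta=E\phi=E\,m(W,\bar\gamma),\qquad V=\operatorname{Var}\phi .
$$

**Estimator.** Take a nonrandom dictionary $b=(b_1,\dots,b_p)'$ with $b_j\in\Gamma$ and $p=p_n\ge2$, and a penalty level $r=r_n>0$. Put $G=E[bb']$ and $M=E[b\bar\alpha]$.

Split the sample into a fixed number $L\ge2$ of folds $I_\ell$ of about equal size. The following are computed from the observations outside $I_\ell$:

- a regression learner $\hat\gamma_\ell$;
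- the sample means $\hat G$ of $b(X_i)b(X_i)'$ and $\hat M$ of $(m(W_i,b_j))_{j\le p}$;
- the function $\hat\alpha_\ell=b'\hat\rho$, where $\hat\rho$ is a minimizer of

$$
Q(\rho)=\rho'\hat G\rho-2\hat M'\rho+2r|\rho|_1,\tag{2}
$$

and $\hat\rho=0$ if there is no minimizer.

Let $\hat\phi_\ell$ be $\phi$ with $(\hat\gamma_\ell,\hat\alpha_\ell)$ in place of $(\bar\gamma,\bar\alpha)$. The estimators are

$$
\hat\theta=\frac1n\sum_\ell\sum_{i\in I_\ell}\hat\phi_\ell(W_i),\qquad
\hat V=\frac1n\sum_\ell\sum_{i\in I_\ell}\{\hat\phi_\ell(W_i)-\hat\theta\}^2 .
$$

**Sparsity.** Given a sequence $\varepsilon=\varepsilon_n\to0$, we use one of two conditions.

**(S0)** There are constants $\xi,\kappa,\Lambda,c>0$ such that:

- some $\rho=\rho_n$ has $|\rho|_0=O(\varepsilon^{-2/(2\xi+1)})$ and $\|\bar\alpha-b'\rho\|=O(\varepsilon^{2\xi/(2\xi+1)})$;
- $\lambda_{\max}(G)\le\Lambda$;
- w.p.a.1, $\delta'\hat G\delta\ge\kappa|\delta_T|_2^2$ for all index sets $T$ and vectors $\delta$ with $|T|\le c\varepsilon^{-2}$ and $|\delta_{T^c}|_1\le3|\delta_T|_1$.

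**(S1)** Some $\rho=\rho_n$ has $|\rho|_1=O(1)$ and $\|\bar\alpha-b'\rho\|^2=O(\varepsilon)$. In this case set $\xi=1/2$.

**Theorem 1.** *Let $\varepsilon=\sqrt{\ln(p)/n}$. Assume that, for some constants $B,C,d$:*

- **(H1)** *$|b_j(X)|\le B$ and $|m(W,b_j)|\le B$ almost surely, for all $j\le p$.*
- **(H2)** *$p=O(n^C)$, $\varepsilon=o(r)$, and $r=o(n^t\varepsilon)$ for every $t>0$.*
- **(H3)** *$\bar\alpha(X)$ and $E[\{Y-\bar\gamma(X)\}^2\mid X]$ are bounded, and $\|m(\cdot,\bar\gamma)\|<\infty$.*
- **(H4)** *For each $\ell$, $\hat\gamma_\ell\in\Gamma$ w.p.a.1, $\|m(\cdot,\hat\gamma_\ell)-m(\cdot,\bar\gamma)\|=o_p(1)$, and $\|\hat\gamma_\ell-\bar\gamma\|=O_p(n^{-d})$.*
- **(H5)** *(S0) or (S1) holds, and $d+\xi/(2\xi+1)>1/2$.*

*Then $\sqrt n(\hat\theta-\bar\theta)\to_d N(0,V)$ and $\hat V\to_p V$.*

Section 4 checks that the hypotheses of CNS's Theorem 3 imply these.

## 2. Previous proofs and what is new

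**Previous work.** CNS prove the theorem through ten appendix lemmas and two separate rate theorems. They also import a concentration lemma from Bradic, Chernozhukov, Newey and Zhu [2] and an asymptotic linearity lemma from Chernozhukov, Escanciano, Ichimura, Newey and Robins [3]. They obtain $\hat V\to_pV$ only when $\bar\alpha$ also has an absolutely summable expansion in the dictionary (their Assumption 7). Otherwise they suggest trimming $\hat\alpha_\ell$.

Later work streamlined the inference step. The simplest treatments I know are [4, 5, 6]. Their cross-fitted inference theorems take the rate of $\hat\alpha_\ell$ as an input, and their variance results require $\hat\alpha_\ell$ to be bounded or trimmed. Rates for related Riesz learners are obtained by empirical process methods in [5, 7], and for penalized GMM in [8]. I know of no shorter proof than that of CNS for the rate of the estimator (2) under their assumptions.

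That rate is the main difficulty. The standard Lasso argument under approximate sparsity (see [9, Section 3]) bounds the in-sample error, while cross-fitting needs the out-of-sample error. The restricted eigenvalue condition links the two only on the cone $|\delta_{T^c}|_1\le3|\delta_T|_1$, and approximation error can push the estimation error out of that cone.

**What is new.** There are two changes to the argument.

1. We compare the Lasso with the minimizer of $\|\bar\alpha-b'\rho\|^2+\varepsilon^2|\rho|_0$. This vector is sparse and accurate by definition. Moving one coordinate by $\pm\varepsilon$ shows that its residual is nearly uncorrelated with every $b_j$, which keeps the error in the cone. The same lines handle (S1).
2. We bound the error of the estimated scores in one norm that controls both their mean and their standard deviation. Variance consistency then needs no separate proof and no additional assumption.

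| Task | CNS | Here |
|---|---|---|
| Sparse comparison vector | Lemmas A1–A3: three population vectors, subgradient conditions, and a spectral bound on the support size | One minimizer: (3) and (4) |
| Concentration | Lemmas A4 and A10, and a lemma of [2] | Lemma 2 |
| Lasso error | Separate arguments for the two regimes: Lemmas A5, A6, A8, A9 and Theorems 1, 2 | Both read off from (5) |
| Normality | A lemma of [3] | Inequality (6) |
| Variance | A separate expansion, using Assumption 7 | Inequality (6) again |

**Credit.** The $\ell_0$-penalized approximation is the "ideal" or "oracle" model of fixed-design regression, used by Candès and Plan [10] and Belloni and Chernozhukov [9]. The near-orthogonality of its residual is also known in that setting. Its use here, to replace the construction in CNS, is the contribution. The cone argument is that of Candès and Tao [11] and Bickel, Ritov and Tsybakov [12]. The $\ell_1$-penalized comparison vector for (S1) is from CNS. Lemma 2 is a standard Nemirovski-type inequality [13], and the score decomposition (7) is standard in debiased machine learning [4, 14]. None of these sources is needed to check the proof.

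## 3. The proof

### 3.1 A maximal inequality

**Lemma 2.** *If $Z_1,\dots,Z_N$ are i.i.d. in $\mathbb R^q$ with $E|Z_1|_\infty^2<\infty$, then*

$$
E\Big|\frac1N\sum_i(Z_i-EZ_i)\Big|_\infty\le\sqrt{\frac{8\ln(2q)\,E|Z_1|_\infty^2}{N}} .
$$

*Proof.* Let $\sigma_i$ be independent random signs, and put $S=|\sum_i\sigma_iZ_i|_\infty$ and $v=\sum_i|Z_i|_\infty^2$. By symmetrization, the left side is at most $2ES/N$. Given the $Z_i$, Jensen's inequality and $\cosh x\le e^{x^2/2}$ give, for every $t>0$,

$$
e^{tE_\sigma S}\le E_\sigma e^{tS}\le 2q\,e^{t^2v/2}.
$$

Optimizing over $t$ gives $E_\sigma S\le\sqrt{2v\ln(2q)}$. Take expectations and use $E\sqrt v\le\sqrt{Ev}$. ∎

### 3.2 The Lasso rate

**Proposition 3.** *Suppose $|b_j|\le B$ for all $j$, $\varepsilon\to0$, $\sqrt{\ln(p)/n}=O(\varepsilon)$, and $\varepsilon=o(r)$. Let $\hat M$ in (2) be any random vector with $|\hat M-M|_\infty=O_p(\varepsilon)$. Under (S0) or (S1), $Q$ has a minimizer w.p.a.1, and*

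$$
\|b'\hat\rho-\bar\alpha\|=O_p(r\eta/\varepsilon),\qquad\text{where }\eta=\varepsilon^{2\xi/(2\xi+1)} .
$$

*Proof.* **The comparison vector.** Let $\operatorname{pen}(\rho)=\varepsilon^2|\rho|_0$ under (S0), and $\operatorname{pen}(\rho)=\varepsilon|\rho|_1$ under (S1). Let the nonrandom vector $\rho^*$ minimize

$$
F(\rho)=\|\bar\alpha-b'\rho\|^2+\operatorname{pen}(\rho).
$$

It exists because there are finitely many supports in the first case, and $F$ is continuous and coercive in the second. Put $h=\bar\alpha-b'\rho^*$. Evaluating $F$ at the vector supplied by (S0) or (S1) gives

$$
\|h\|^2+\operatorname{pen}(\rho^*)=O(\eta^2).\tag{3}
$$

Moving one coordinate by $\pm\varepsilon$ raises either penalty by at most $\varepsilon^2$. So, with $e_j$ the $j$th unit vector,

$$
0\le F(\rho^*\pm\varepsilon e_j)-F(\rho^*)\le\mp2\varepsilon E[b_jh]+(B^2+1)\varepsilon^2 .\tag{4}
$$

Since $E[bh]=M-G\rho^*$, this says $|M-G\rho^*|_\infty\le(B^2+1)\varepsilon/2$.

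The vector $Z=b(X)b(X)'\rho^*$ has $E|Z|_\infty^2\le B^2\|\bar\alpha-h\|^2=O(1)$. Lemma 2 therefore gives $|(\hat G-G)\rho^*|_\infty=O_p(\varepsilon)$. Hence

$$
u:=\hat M-\hat G\rho^*=(\hat M-M)+(M-G\rho^*)+(G-\hat G)\rho^*
$$

has $|u|_\infty=O_p(\varepsilon)$. Thus $|u|_\infty\le r/2$ w.p.a.1, and we work on this event.

**The basic inequality.** For real $x,y$ we have $|x+y|-|x|\ge|y|-2\min(|x|,|y|)$. So, for every $\Delta\in\mathbb R^p$,

$$
\begin{aligned}
Q(\rho^*+\Delta)-Q(\rho^*)&=\Delta'\hat G\Delta-2u'\Delta+2r\big(|\rho^*+\Delta|_1-|\rho^*|_1\big)\\
&\ge\Delta'\hat G\Delta+r|\Delta|_1-4r\sum_j\min(|\rho_j^*|,|\Delta_j|).
\end{aligned}
$$

The last line tends to infinity with $|\Delta|_1$, so a minimizer $\hat\rho$ exists. For $\Delta=\hat\rho-\rho^*$ the left side is at most zero, and therefore

$$
\Delta'\hat G\Delta+r|\Delta|_1\le4r\sum_j\min(|\rho_j^*|,|\Delta_j|).\tag{5}
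$$

We have $\|b'\hat\rho-\bar\alpha\|\le\|h\|+(\Delta'G\Delta)^{1/2}$ and $r/\varepsilon\to\infty$. By (3), it remains to show that $\Delta'G\Delta=O_p(r^2\eta^2/\varepsilon^2)$.

**Case (S0).** By (3), $s:=|\rho^*|_0=O(\eta^2/\varepsilon^2)=o(\varepsilon^{-2})$. If $s=0$, then (5) forces $\Delta=0$. Otherwise let $T$ index the $s$ largest $|\Delta_j|$. The sum in (5) is at most $|\Delta_T|_1$, so

$$
\Delta'\hat G\Delta+r|\Delta_{T^c}|_1\le3r|\Delta_T|_1 .
$$

Thus $\Delta$ lies in the cone, and w.p.a.1

$$
\kappa|\Delta_T|_2^2\le\Delta'\hat G\Delta\le3r\sqrt s\,|\Delta_T|_2 .
$$

Each entry of $\Delta_{T^c}$ is at most $|\Delta_T|_1/s$ in absolute value, so $|\Delta_{T^c}|_2^2\le3|\Delta_T|_1^2/s\le3|\Delta_T|_2^2$. Consequently

$$
\Delta'G\Delta\le4\Lambda|\Delta_T|_2^2\le36\Lambda r^2s/\kappa^2=O(r^2\eta^2/\varepsilon^2).
$$

**Case (S1).** Here $\eta^2=\varepsilon$, so (3) gives $|\rho^*|_1=O(1)$. The sum in (5) is at most $|\rho^*|_1$, so $\Delta'\hat G\Delta=O(r)$ and $|\Delta|_1=O(1)$. Lemma 2 with $q=p^2$ gives $|\hat G-G|_\infty=O_p(\varepsilon)$. Consequently

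$$
\Delta'G\Delta\le\Delta'\hat G\Delta+|\hat G-G|_\infty|\Delta|_1^2=O_p(r).
$$

This suffices because $r\le r^2/\varepsilon=r^2\eta^2/\varepsilon^2$ for large $n$. ∎

### 3.3 Mean and variance at once

**Proposition 4.** *Let $\|\phi\|<\infty$. Suppose that, for each $\ell$, w.p.a.1*

$$
\hat\phi_\ell-\phi=U_\ell+R_\ell\quad\text{and}\quad EU_\ell=0,
$$

*where $\hat\phi_\ell,U_\ell,R_\ell$ are functions built from the observations outside $I_\ell$. If $\|U_\ell\|=o_p(1)$ and $E|R_\ell|=o_p(n^{-1/2})$, then $\sqrt n(\hat\theta-E\phi)\to_dN(0,\operatorname{Var}\phi)$ and $\hat V\to_p\operatorname{Var}\phi$.*

*Proof.* Put $x_i=\hat\phi_\ell(W_i)-\phi(W_i)$ for $i\in I_\ell$. Consider the norm

$$
\nu(z)=n^{-1/2}\Big(\Big|\sum_iz_i\Big|+|z|_2\Big),\qquad\text{which satisfies}\quad\nu(z)\le2n^{-1/2}|z|_1 .
$$

Let $\mathcal F_\ell$ denote the observations outside $I_\ell$. Given $\mathcal F_\ell$, the variables $U_\ell(W_i)$, $i\in I_\ell$, are i.i.d. with mean zero. Their sum and their Euclidean norm therefore both have second moment $|I_\ell|\,\|U_\ell\|^2$. Using the $\ell_1$ bound on $\nu$ for the terms $R_\ell(W_i)$, we get w.p.a.1

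$$
E[\nu(x_{I_\ell})\mid\mathcal F_\ell]\le2\|U_\ell\|+2\sqrt n\,E|R_\ell|=o_p(1).\tag{6}
$$

By Markov's inequality and bounded convergence, for every $t>0$,

$$
P\{\nu(x_{I_\ell})>t\}\le E\min\{1,\ t^{-1}E[\nu(x_{I_\ell})\mid\mathcal F_\ell]\}\to0 .
$$

Summing over the folds gives $\nu(x)=o_p(1)$.

Let $\theta_n$ and $V_n$ be the sample mean and variance of $\phi(W_1),\dots,\phi(W_n)$. The sample standard deviation is a seminorm bounded by $n^{-1/2}|\cdot|_2$, so

$$
\sqrt n\,|\hat\theta-\theta_n|+\big|\hat V^{1/2}-V_n^{1/2}\big|\le\nu(x)=o_p(1).
$$

Apply the central limit theorem to $\theta_n$ and the law of large numbers to $V_n$. ∎

### 3.4 Proof of Theorem 1

Fix a fold, and write $a=\hat\alpha_\ell-\bar\alpha$ and $g=\hat\gamma_\ell-\bar\gamma$. By (1), (H1) and Lemma 2, $|\hat M-M|_\infty=O_p(\varepsilon)$. Proposition 3 and (H2) then give $\|a\|=O_p(n^{t-\xi/(2\xi+1)})$ for every $t>0$. By (H4) and (H5), the quantities $\|a\|$, $\|g\|$ and $\sqrt n\,\|a\|\,\|g\|$ are all $o_p(1)$.

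By (H3), $\|\phi\|<\infty$. By linearity of $m$,

$$
\hat\phi_\ell-\phi=\underbrace{m(\cdot,g)-\bar\alpha g+a\,(Y-\bar\gamma)}_{U_\ell}+\underbrace{(-ag)}_{R_\ell}.\tag{7}
$$

W.p.a.1 both $a$ and $g$ lie in $\Gamma$, and then $EU_\ell=0$ by (1). By (H3) and (H4),

$$
\|U_\ell\|\le\|m(\cdot,g)\|+O(\|g\|+\|a\|)=o_p(1).
$$

By Cauchy–Schwarz, $E|R_\ell|\le\|a\|\,\|g\|=o_p(n^{-1/2})$. Proposition 4 gives both conclusions. ∎

## 4. Theorem 1 contains the theorem of CNS

CNS's Theorem 3 is stated under their Assumptions 1–5 and 8–11. We follow the conventions of their proof. The learner $\hat\alpha$ is given by their (3.4) and (3.7), which is our (2), and $\varepsilon_n=\sqrt{\ln(p)/n}$. The second-moment condition in their Assumption 10 is taken at $\bar\gamma$, which is necessary for $V<\infty$.

Assumption 1(i) says $b_j\in\Gamma$. Assumptions 4 and 8 are (H1), and Assumption 5 is (H2). Assumptions 9–11 give (H3) and (H4). It remains to derive (H5) from each of the two alternatives in Assumption 11.

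**First alternative.** Here Assumptions 2 and 3 hold and $d+\xi/(2\xi+1)>1/2$. Assumption 2 provides, for some $C>1$ and every positive integer $s\le C\varepsilon^{-2/(2\xi+1)}$, an $s$-sparse $\rho$ with $\|\bar\alpha-b'\rho\|\le Cs^{-\xi}$. Taking $s=\lfloor\varepsilon^{-2/(2\xi+1)}\rfloor$ gives the first part of (S0). Assumption 3 gives the other two parts.

**Second alternative.** Here $d>1/4$ and Assumption 7 holds. That is, $\bar\alpha=\sum_{j\ge1}\rho_{j0}b_j$ with $A:=\sum_j|\rho_{j0}|<\infty$, and the dictionary contains the terms with the $k\asymp\sqrt n$ largest $|\rho_{j0}|$.

Let $\rho$ keep those $k$ terms, so that $|\rho|_1\le A$. Each discarded coefficient is at most $A/k$ in absolute value, so their squares sum to at most $A^2/k$. Any finite set of $b_j$ with nonzero coefficients eventually lies in the dictionary. By Assumption 3, its Gram matrix therefore has eigenvalues at most $\Lambda$. Passing to the limit along partial sums gives

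$$
\|\bar\alpha-b'\rho\|^2\le\Lambda A^2/k=O(n^{-1/2})=O(\varepsilon).
$$

This is (S1), and $d>1/4$ is the inequality in (H5) with $\xi=1/2$.

This proves CNS's Theorem 3 in full, with its additional hypothesis for $\hat V\to_pV$ removed.

**Remark on the rate theorems.** Proposition 3 also gives CNS's Theorem 1. For a bounded dictionary, it gives the rate of their Theorem 2 under Assumption 7 together with $\lambda_{\max}(G)\le\Lambda$. That eigenvalue bound is a hypothesis of their Theorem 3. It is omitted from the statement of their Theorem 2, although the proof uses it in Lemma A7.

Some such condition is needed there. Let $X=(\zeta_1,\zeta_2,\dots)$ consist of independent random signs, and let $\Gamma$ be their closed linear span. For $2^{k-1}\le j<2^k$, put $b_j=\zeta_k$ and $\rho_{j0}=2^{1-k}k^{-2}$. Take $\bar\alpha=\sum_kk^{-2}\zeta_k$, $m(W,\gamma)=\bar\alpha(X)\gamma(X)$, $p=n$, and $r$ as in (H2). The stated hypotheses of their Theorem 2 hold with $\varepsilon_n=\sqrt{\ln(n)/n}$. Yet no polynomial rate is possible, since every $\rho\in\mathbb R^p$ has

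$$
\|\bar\alpha-b'\rho\|^2\ge\sum_{k>1+\log_2n}k^{-4}\asymp(\ln n)^{-3}.
$$

## 5. Nonlinear functionals

This section is not needed for Theorem 1. It shows that the same two propositions give the nonlinear extension in CNS's Theorem 9.

Let $\gamma=(\gamma_1,\dots,\gamma_K)$ with $K$ fixed, and put $\|\gamma\|=\sum_k\|\gamma_k\|$. Each component has its own $Y_k$, $X_k$, space $\Gamma_k$, dictionary $b^k$ and penalty $r_k$. The functional $m$ may now be nonlinear. Let $D_k(w,f,\gamma)$ be its derivative at $\gamma$ when the $k$th component moves in direction $f$.

Take $L\ge3$, and let $\hat\gamma_{\ell\ell'}$ be trained outside $I_\ell\cup I_{\ell'}$. Define $\hat\alpha_{k\ell}$ by (2), with dictionary $b^k$, penalty $r_k$, and

$$
\hat M=\frac1{n-|I_\ell|}\sum_{\ell'\ne\ell}\ \sum_{i\in I_{\ell'}}D_k(W_i,b^k,\hat\gamma_{\ell\ell'}),
$$

where $D_k$ is applied to each entry of $b^k$. Put $\phi=m(\cdot,\bar\gamma)+\sum_k\bar\alpha_k(Y_k-\bar\gamma_k)$, with $\bar\alpha_k$ as in (N1) below. Define $\hat\phi_\ell,\hat\theta,\hat V,\bar\theta,V$ from $\phi$ as before.

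**Theorem 5.** *Let $\varepsilon=n^{-d}$ with $1/4<d<1/2$. Assume that the dictionaries are uniformly bounded, that (H2)–(H4) hold for every component, and that $\|\hat\gamma_{\ell\ell'}-\bar\gamma\|=O_p(n^{-d})$. Assume also, for every $k$ and every $\gamma$ in a fixed neighborhood of $\bar\gamma$:*

- **(N1)** *$\bar\alpha_k\in\Gamma_k$, and $ED_k(W,f,\bar\gamma)=E[\bar\alpha_kf]$ for all $f\in\Gamma_k$.*
- **(N2)** *$E|D_k(W,b^k,\gamma)|_\infty^2\le C$ and $|ED_k(W,b^k,\gamma)-ED_k(W,b^k,\bar\gamma)|_\infty\le C\|\gamma-\bar\gamma\|$.*
- **(N3)** *If $\gamma\in\prod_k\Gamma_k$, then*
$$\Big|E\Big[m(W,\gamma)-m(W,\bar\gamma)-\sum_kD_k(W,\gamma_k-\bar\gamma_k,\bar\gamma)\Big]\Big|\le C\|\gamma-\bar\gamma\|^2.$$
- **(N4)** *$(\bar\alpha_k,b^k)$ satisfies (S0) or (S1), and $d(1+4\xi)/(1+2\xi)>1/2$.*

*Then $\sqrt n(\hat\theta-\bar\theta)\to_dN(0,V)$ and $\hat V\to_pV$.*

*Proof.* Apply Lemma 2 on each $I_{\ell'}$, conditionally on $\hat\gamma_{\ell\ell'}$. With (N1) and (N2), it gives

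$$
|\hat M-E[b^k\bar\alpha_k]|_\infty=O_p\big(\sqrt{\ln(p)/n}+n^{-d}\big)=O_p(\varepsilon).
$$

Write $a_k=\hat\alpha_{k\ell}-\bar\alpha_k$ and $g_k=\hat\gamma_{k\ell}-\bar\gamma_k$. Proposition 3 gives $\|a_k\|=O_p(n^{t-2d\xi/(2\xi+1)})$ for every $t>0$. By (N4), $\|a_k\|\,\|g_k\|=o_p(n^{-1/2})$. Next,

$$
\hat\phi_\ell-\phi=S-\sum_ka_kg_k,\qquad S=m(\cdot,\hat\gamma_\ell)-m(\cdot,\bar\gamma)+\sum_k\{a_k(Y_k-\bar\gamma_k)-\bar\alpha_kg_k\}.
$$

As in Section 3.4, $\|S\|=o_p(1)$. Since $E[a_k(Y_k-\bar\gamma_k)]=0$, conditions (N1) and (N3) give $|ES|\le C\|\hat\gamma_\ell-\bar\gamma\|^2=o_p(n^{-1/2})$ w.p.a.1. Apply Proposition 4 with $U_\ell=S-ES$ and $R_\ell=ES-\sum_ka_kg_k$. ∎

CNS's Assumptions 12 and 13 imply (N1)–(N3). Their Assumption 14 gives (N4) as in Section 4, provided that its second alternative includes the eigenvalue bound used in their proof (see the Remark). Variance consistency again needs no additional hypothesis.
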